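\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{AssZ}{Assumption (Z)}
\newtheorem*{AssCLT}{Assumption (CLT)}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\calz}{\mathcal{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\Den}{\Delta_n}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
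\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\lec}{\lesssim}
\newcommand{\limp}{\stackrel{\P}{\longrightarrow}}
\newcommand{\lims}{\stackrel{\mathrm{st}}{\longrightarrow}}
\newcommand{\limst}{\stackrel{\mathrm{st}}{\Longrightarrow}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf Rough Noise in High-Frequency Data:\\ A Short Proof of the Limit Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chong, Delerue and Li model an observed price as a continuous It\^o semimartingale plus rough noise, and they estimate the roughness parameter and the two integrated volatilities by the generalized method of moments. The asymptotic mixed normality of their estimators rests on a central limit theorem for variation functionals, which they obtain by a long multiscale approximation. We give short proofs of both results under slightly weaker assumptions. The central limit theorem follows from It\^o's formula, applied to an explicit corrector, and a law of large numbers for which no rate is needed. The result on the estimators then follows from the implicit function theorem. One supplementary assertion of the original theorem needs a locality condition that was left implicit, and we show that this condition cannot be omitted.
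\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a process
\begin{equation}\label{eq:Y}
Y=X+Z,\qquad X_t=X_0+\int_0^t a_s\,\dd s+\int_0^t\si_s\,\dd B_s,
\end{equation}
is recorded on a fixed time interval at the multiples of a step size $\Den\to0$. In financial applications, $X$ is an efficient log-price and $Z$ is microstructure noise. \citet{CDL}, henceforth CDL, take for $Z$ a fractional process with roughness parameter $H<\frac12$ and stochastic volatility $\rho$. Their main theorem (Theorem~4.2) gives the limit law of generalized method of moments (GMM) estimators of $H$, of $\int_0^t\rho_s^2\,\dd s$ and, if $H>\frac14$, of $\int_0^t\si_s^2\,\dd s$. Nearly all the work lies in a central limit theorem (CLT) for variation functionals of $Y$ (their Theorems~3.1 and B.1).

For constant volatilities, mixed power variations were studied by \citet{DMS}. For $X=0$, \citet{BCP} allow for a random $\rho$, provided that it is smoother than Brownian motion. The hard case is a $\rho$ with a Brownian component, since the error from freezing $\rho$ over a single step is then as large as the fluctuations under study. CDL handle this case with a method of \citet{Chong20}. They truncate the memory of $Z$ at a polynomial scale, freeze $\rho$ along a hierarchy of further scales, condition successively on these scales, and remove $X$ by an It\^o expansion whose length is unbounded as $H\uparrow\frac12$. This takes eight approximation lemmas, in addition to a block argument taken from \citet{Chong20}. The estimators are then treated with a general theorem on estimating equations by \citet{MP}. \citet{CDM} extend the results to correlated drivers and to $H>\frac12$, again through a general CLT and estimating equations. We know of no shorter proof than that of CDL.

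The purpose of this paper is to prove both theorems without these tools. We add to the variation functional a corrector, namely the centered forecast of all its future summands, computed as if volatility were to stay at its current value. It\^o's formula then displays the centering, the martingale responsible for the limit, and a leverage term. All that remains is a law of large numbers (LLN).

The ingredients have a history. Correcting a sum by forecasts of its future terms is the martingale approximation of \citet{Gordin} and the perturbed test function method \citep{Kushner}; see \citet{PS} for linear processes and \citet{GS} for fractional volatility. \citet{Alos} applies It\^o's formula to a Gaussian expectation with a moving volatility argument in order to decompose option prices. The martingales $\xi_i$ below are of the kind used by \citet{VZ}. That an even test function removes the leverage bias is well known \citep{JP}. From CDL we keep the treatment of the smooth part of the kernel and the Taylor expansion that produces the bias terms. Our contribution is the corrector \eqref{eq:Psi} and the resulting reduction of the CLT to an LLN.

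Section~\ref{sec:model} describes the model, Section~\ref{sec:clt} states the CLT, and Section~\ref{sec:est} states the theorem on the estimators. Section~\ref{sec:concl} concludes. The proofs are in Appendices~\ref{app:clt} and~\ref{app:gmm}. Beyond textbook results, they use only the stable limit theorem for continuous martingales.

\section{Model}\label{sec:model}

We work on a filtered probability space $(\Omega,\calf,\F,\P)$ with the usual conditions. The processes in \eqref{eq:Y} are $d$-dimensional, all coefficients are progressively measurable, and $|\cdot|$ is the Euclidean norm of a vector or matrix.

\begin{AssZ}
For a $d$-dimensional standard $\F$-Brownian motion $W$ and an $\R^{d\times d}$-valued process $\rho$,
\[
Z_t=Z_0+\int_0^t g(t-s)\rho_s\,\dd W_s,\qquad g(t)=K_H^{-1}t^{H-\frac12}+g_0(t).
\]
Here $H\in(0,\frac12)$, $g_0\in C^\infty([0,\infty))$, $g_0(0)=0$ and $K_H^2=\int_0^\infty(u^{H-1/2}-(u-1)_+^{H-1/2})^2\,\dd u$.
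\end{AssZ}

With this $K_H$, an increment of $Z$ over a short time $\delta$ has variance asymptotic to $\delta^{2H}$ if $d=1$ and $\rho\equiv1$.\footnote{This is the normalization that CDL prescribe. It gives $K_H=\Ga(H+\frac12)/\sqrt{\sin(\pi H)\Ga(2H+1)}$, as in \citet{CDM}; the closed form printed in CDL is the reciprocal. We set $u_+^{H-1/2}=0$ for $u\le0$.} CDL call $Y$ a \emph{mixed semimartingale}.

\section{Central limit theorem for variation functionals}\label{sec:clt}

We treat the multivariate case directly. Let $\Delta^n_iY=Y_{i\Den}-Y_{(i-1)\Den}$ and, for $f\colon\R^{dL}\to\R^M$,
\[
V^n_f(Y,t)=\Den\sum_{i=1}^{[t/\Den]-L+1}f\bigg(\frac{\underline\Delta^n_iY}{\Den^H}\bigg),\qquad
\underline\Delta^n_iY=(\Delta^n_iY,\dots,\Delta^n_{i+L-1}Y)\in\R^{dL}.
\]

\begin{AssCLT}
Assumption (Z) holds, together with the following.
\begin{enumerate}
\item[(i)] The function $f$ is even and smooth, and $f$ and each of its derivatives grow at most polynomially.
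\item[(ii)] The process $B$ is a $d$-dimensional standard $\F$-Brownian motion independent of $W$. The coefficients $a$ and $\si$ are locally bounded, and for each $T$ there is a constant $K$ with $\E[1\wedge|\si_t-\si_s|]\le K|t-s|^{1/2}$ for $s,t\le T$.
\item[(iii)] For a standard $\F$-Brownian motion $\wt W$ and locally bounded $\rho^{(0)}$, $\wt b$ and $\wt\rho$,
\begin{equation}\label{eq:rho}
\rho_t=\rho^{(0)}_t+\int_0^t\wt b_s\,\dd s+\int_0^t\wt\rho_s\,\dd\wt W_s.
\end{equation}
For each $T$ there are $\gamma\in(\frac12,1]$ and $K$ with $\E[1\wedge|\rho^{(0)}_t-\rho^{(0)}_s|]\le K|t-s|^\gamma$ for $s,t\le T$.
\end{enumerate}
\end{AssCLT}

Let $(N,N')$ be a centered Gaussian pair in $\R^{dL}\times\R^{dL}$ in which both vectors have covariance matrix $\Sigma$ and $\E[NN'^T]=\Sigma'$. Put $\mu_f(\Sigma)=\E[f(N)]$ and $\gamma_f(\Sigma,\Sigma')=\cov(f(N),f(N'))\in\R^{M\times M}$. For $r\in\Z$, let
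\[
\Ga^H_r=\tfrac12\big(|r+1|^{2H}-2|r|^{2H}+|r-1|^{2H}\big),
\]
and define the block matrices
\[
\pi_r(s)=\big(\Ga^H_{\ell-\ell'+r}\,\rho_s\rho_s^T\big)_{\ell,\ell'=1}^L,\qquad \pi(s)=\pi_0(s),\qquad
c(s)=\big(\bone_{\{\ell=\ell'\}}\si_s\si_s^T\big)_{\ell,\ell'=1}^L.
\]
The arrow $\limst$ stands for stable convergence in law of processes in the local uniform topology, and $\lims$ for that of random vectors.

\begin{Theorem}\label{thm:clt}
Under Assumption (CLT),
\begin{equation}\label{eq:clt1}
\Den^{-\frac12}\bigg\{V^n_f(Y,t)-\int_0^t\mu_f\big(\pi(s)+\Den^{1-2H}c(s)\big)\,\dd s\bigg\}\limst\calz.
\end{equation}
The limit is a continuous process on a very good filtered extension of the probability space. Given $\calf$, it is centered Gaussian with independent increments and covariance matrix
\begin{equation}\label{eq:cov}
\calc_t=\int_0^t\sum_{r\in\Z}\gamma_f(\pi(s),\pi_r(s))\,\dd s.
\end{equation}
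Moreover, with $N(H)=[1/(2-4H)]$,
\begin{equation}\label{eq:clt2}
\Den^{-\frac12}\Bigg\{V^n_f(Y,t)-\sum_{j=0}^{N(H)}\frac{\Den^{j(1-2H)}}{j!}\int_0^t\pd_\la^j\mu_f\big(\pi(s)+\la c(s)\big)\Big|_{\la=0}\,\dd s\Bigg\}\limst\calz.
\end{equation}
\end{Theorem}

In multi-index notation, $\frac1{j!}\pd^j_\la\mu_f(\pi+\la c)|_{\la=0}=\sum_{|\chi|=j}\frac1{\chi!}\pd^\chi\mu_f(\pi)c^\chi$. Thus \eqref{eq:clt2} is Theorem~B.1 of CDL, and the case $d=L=M=1$ is their Theorem~3.1.

\begin{Remark}
CDL also assume that $\wt\rho$ satisfies a H\"older condition and that $(B,W,\wt W)$ is jointly Gaussian. We need neither. For \eqref{eq:clt1}, our proof uses only four derivatives of $f$, whatever the value of $H$. It uses the regularity of $\si$ and $\rho^{(0)}$ only in the first-moment form stated above, so these processes may jump.
\end{Remark}

The proof is given in Appendix~\ref{app:clt}. It rests on three observations.
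\begin{enumerate}
\item[(i)] Up to drift, the normalized increments of $Y$ form a single moving average with volatility matrix $\diag(\rho,\Den^{1/2-H}\si)$. There is no need to separate $X$ from $Z$.
\item[(ii)] The part of a normalized increment that is known $j$ steps in advance has size $j^{H-1}$. Since $f$ is even, its effect on the forecast of the corresponding summand has size $j^{2H-2}$. This is summable for $H<\frac12$, so the corrector stays bounded without any truncation.
\item[(iii)] The covariation between volatility and noise gives a term that is a priori of the same order as $\calz$. It is, however, a time average of an odd functional of the noise. The LLN that identifies $\calc$ therefore also shows that this term vanishes.
\end{enumerate}

\section{Estimating roughness and integrated volatilities}\label{sec:est}

Let $d=1$, $\Pi_t=\int_0^t\rho_s^2\,\dd s$ and $C_t=\int_0^t\si_s^2\,\dd s$. For a fixed number $R$ of lags, put
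\[
\wh V^n_{r,t}=\sum_{i=1}^{[t/\Den]-r}\Delta^n_iY\Delta^n_{i+r}Y,\qquad \wh V^n_t=(\wh V^n_{0,t},\dots,\wh V^n_{R,t})^T,
\]
as well as $\Ga^H=(\Ga^H_0,\dots,\Ga^H_R)^T$ and $e_1=(1,0,\dots,0)^T$.

\begin{Corollary}\label{cor:lags}
Under Assumption (Z) and parts (ii) and (iii) of Assumption (CLT),
\[
\Den^{-\frac12}\big\{\Den^{1-2H}\wh V^n_t-\Pi_t\Ga^H-\Den^{1-2H}C_te_1\big\}\limst\calz,
\]
where $\calz$ is as in Theorem~\ref{thm:clt} with $\calc_t=\calc^H\int_0^t\rho_s^4\,\dd s$ and $\calc^H_{r,r'}=\sum_{j\in\Z}(\Ga^H_j\Ga^H_{j+r-r'}+\Ga^H_{j-r'}\Ga^H_{j+r})$.
\end{Corollary}

\subsection{Asymptotic mixed normality}

Fix $t>0$, and let $\wh\calw_n$ be random symmetric positive definite matrices. The GMM estimators of $\theta_t=(H,\Pi_t,C_t)$ and $\theta'_t=(H,\Pi_t)$ are zeros of
\begin{align*}
F_n(h,\Pi,C)&=\nabla_{(h,\Pi,C)}\big|\wh\calw_n^{1/2}(\wh V^n_t-\Den^{2h-1}\Pi\Ga^h-Ce_1)\big|^2,\\
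F'_n(h,\Pi)&=\nabla_{(h,\Pi)}\big|\wh\calw_n^{1/2}(\wh V^n_t-\Den^{2h-1}\Pi\Ga^h)\big|^2
\end{align*}
in $\Theta=(0,\frac12]\times[0,\infty)^2$ and $(0,\frac12]\times[0,\infty)$, respectively.

\begin{Theorem}\label{thm:main}
In the setting of Corollary~\ref{cor:lags}, let $R\ge2$ and $\Pi_t>0$ almost surely, and let $\wh\calw_n\limp\calw$ for a deterministic positive definite $\calw$. Define
\[
D_n(t)=\begin{pmatrix}\Den^{1/2}&0&0\\2\Den^{1/2}|\log\Den|\Pi_t&\Den^{1/2}&0\\0&0&\Den^{2H-1/2}\end{pmatrix},\qquad
E(t)=(\Pi_t\pd_H\Ga^H,\Ga^H,e_1)^T\calw^{1/2}.
\]
Let $D'_n(t)$ be the upper left $2\times2$ block of $D_n(t)$, and let $E'(t)$ consist of the first two rows of $E(t)$.
\begin{enumerate}
\item[(i)] Let $H\in(\frac14,\frac12)$ and $C_t>0$ almost surely. Then there are estimators $\wh\theta^n_t$ with $\P(F_n(\wh\theta^n_t)=0)\to1$ and
\begin{equation}\label{eq:gmm1}
D_n(t)^{-1}(\wh\theta^n_t-\theta_t)\lims(E(t)E(t)^T)^{-1}E(t)\calw^{1/2}\calz_t.
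\end{equation}
\item[(ii)] Let $H\in(0,\frac14)$. Then there are estimators $\wh\theta^{\prime n}_t$ with $\P(F'_n(\wh\theta^{\prime n}_t)=0)\to1$ and
\begin{equation}\label{eq:gmm2}
D'_n(t)^{-1}(\wh\theta^{\prime n}_t-\theta'_t)\lims(E'(t)E'(t)^T)^{-1}E'(t)\calw^{1/2}\calz_t.
\end{equation}
\item[(iii)] In case (i), if $\P(F_n(\wt\theta^n)=0)\to1$ and $\P(|\wt\theta^n-\theta_t|\le(\log\Den)^{-2})\to1$, then $\P(\wt\theta^n=\wh\theta^n_t)\to1$. The same holds in case (ii) with $F'_n$, $\theta'_t$ and $\wh\theta^{\prime n}_t$. Finally, in case (ii), let $(\wt H^n,\wt\Pi^n,\wt C^n)\in\Theta$ be a zero of $F_n$ with probability tending to one, and suppose that
\begin{equation}\label{eq:local}
\P\big(|(\wt H^n,\wt\Pi^n)-\theta'_t|\le(\log\Den)^{-2}\big)\to1.
\end{equation}
Then \eqref{eq:gmm2} also holds for $(\wt H^n,\wt\Pi^n)$.
\end{enumerate}
\end{Theorem}

This is Theorem~4.2 of CDL, except that we have made \eqref{eq:local} explicit. The proof is in Appendix~\ref{app:gmm}. We rescale the parameters so that the moment function no longer depends on $n$. The estimator then becomes a fixed smooth function of the sample autocorrelations and the weight matrix, as in classical minimum distance theory \citep{Ferguson}. The non-diagonal rate matrix, familiar from \citet{BF}, appears when the rescaling is undone.

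\begin{Remark}
The last assertion of (iii) is printed in CDL without \eqref{eq:local}, although the proof there linearizes $F'_n$ near $\theta'_t$. Without a locality condition the assertion is false. Take $\wh\calw_n$ to be the identity and consider $(\frac12,0,\wh V^n_{0,t})\in\Theta$. The first component of $F_n$ vanishes at this point because $\Pi=0$. The other two vanish because $\Ga^{1/2}=e_1$ is orthogonal to $\wh V^n_t-\wh V^n_{0,t}e_1$. So we have an exact zero of $F_n$ that estimates $H$ by $\frac12$.
\end{Remark}

\begin{Remark}\label{rem:small}
The proof gives two further facts, which describe the case $H<\frac14$ better than that assertion does.
\begin{enumerate}
\item[(a)] Under \eqref{eq:local}, the convergence \eqref{eq:gmm2} holds for $(\wt H^n,\wt\Pi^n)$ as soon as the first two components of $F_n$ vanish and $\wt C^n=o_\P(\Den^{2H-1/2})$. For instance, $\wt C^n$ may be any bounded sequence.
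\item[(b)] If $C$ may take negative values, the conclusion of (i) holds for all $H\in(0,\frac12)$.
\end{enumerate}
By Parseval's identity, $x^T\calc^Hx$ is a positive multiple of $\int_0^{2\pi}(\sum_rx_r\cos r\la)^2(\sum_j\Ga^H_j\cos j\la)^2\,\dd\la$, so $\calc^H$ is positive definite. For $H<\frac14$, the estimator of $C_t$ in (b) is therefore negative with probability tending to $\frac12$. A local estimator confined to $\Theta$ thus cannot satisfy all three equations with probability tending to one, and (a) and (b) are the statements to use.
\end{Remark}

\section{Conclusion}\label{sec:concl}

A bounded corrector turns the variation functional of a mixed semimartingale into a continuous semimartingale whose characteristics obey an LLN. This yields the CLT, and a change of parameters then yields the limit law of the GMM estimators. The bound on the corrector uses $H<\frac12$, and the use of It\^o's formula relies on \eqref{eq:rho}. We have not treated rough volatility, nor the case $H>\frac12$ studied by \citet{CDM}.

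\appendix

\section{Proof of Theorem~\ref{thm:clt}}\label{app:clt}

Fix a horizon $T$ and write $\Delta=\Den<1$. The norm of $L^p(\P)$ is $\|\cdot\|_p$. The symbol $\lec$ hides a constant that does not depend on $n$, on summation indices or on time variables.

\subsection{Reductions and size estimates}

\paragraph{Localization.}
Replace $a,\si,\rho^{(0)},\wt b,\wt\rho$ by their projections onto the ball of radius $j$, and stop the stochastic integral in \eqref{eq:rho} when its norm reaches $j$. Outside an event whose probability tends to $0$ as $j\to\infty$, this changes none of the quantities in Theorem~\ref{thm:clt} on $[0,T]$. The projections of $x$ and $y$ are at distance at most $2j(1\wedge|x-y|)$. We may therefore assume that all coefficients, including $\rho$, are bounded and that
\begin{equation}\label{eq:L1}
\E|\si_t-\si_s|\lec|t-s|^{1/2},\qquad \E|\rho^{(0)}_t-\rho^{(0)}_s|\lec|t-s|^\gamma.
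\end{equation}

\paragraph{The kernel.}
Let $k_H(u)=K_H^{-1}(u_+^{H-1/2}-(u-1)_+^{H-1/2})$. By scaling, two translates of $K_H^{-1}u_+^{H-1/2}$ at distance $\delta$ differ by $\delta^H$ in $L^2(\R)$. Polarization gives $\int k_H(u+r)k_H(u)\,\dd u=\Ga^H_r$. Let $k(u)$ be the $dL\times2d$ matrix whose $\ell$th block row is
\[
\big(k_H(u-L+\ell)I_d,\ \bone_{(0,1)}(u-L+\ell)I_d\big),\qquad \ell=1,\dots,L.
\]
Write $\bW=(W,B)$, a $2d$-dimensional Brownian motion, and put
\[
v^n_s=\diag(\rho_s,\Delta^{1/2-H}\si_s),\qquad v^\infty_s=\diag(\rho_s,0).
\]
Then
\begin{equation}\label{eq:gram}
\int k(u)v^n_s(k(u)v^n_s)^T\dd u=\pi(s)+\Delta^{1-2H}c(s),\qquad
\int k(u+r)v^\infty_s(k(u)v^\infty_s)^T\dd u=\pi_r(s).
\end{equation}
The kernel $k$ is square integrable, vanishes for $u\le0$, is continuous off $\Z$, and satisfies $|k(u)|\lec u^{H-3/2}$ for $u\ge L+1$. Define
\[
\tau(u)=\bigg(\bone_{\{u<1\}}+\int_u^\infty|k(r)|^2\,\dd r\bigg)^{1/2},\qquad \kappa(y)=1+\sum_{i\in\Z}|k(i-y)|.
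\]
The function $\tau$ is non-increasing and $\kappa$ has period $1$. Because $H<\frac12$,
\begin{equation}\label{eq:kernel}
\sum_{j=0}^\infty\tau(j)^2<\infty,\qquad \int_0^1\kappa(y)^2\,\dd y<\infty.
\end{equation}

\paragraph{The increments.}
For $i\ge1$ and $0\le s\le i\Delta\wedge T$, let
\[
u_i(s)=i-s/\Delta,\qquad \xi_i(s)=\Delta^{-1/2}\int_0^sk(u_i(r))v^n_r\,\dd\bW_r.
\]
The Burkholder--Davis--Gundy (BDG) inequality gives
\begin{equation}\label{eq:xi}
\|\xi_i(s)\|_p\lec\tau(u_i(s))\qquad\text{for every }p<\infty.
\end{equation}
For $i\ge L$, the vector $\Delta^{-H}\underline\Delta^n_{i-L+1}Y$ differs from $\xi_i(i\Delta)$ only by the contributions of $a$ and $g_0$. By the stochastic Fubini theorem, $g_0$ adds to $Y$ the term $\int_0^t\int_0^sg_0'(s-r)\rho_r\,\dd W_r\,\dd s$, whose time derivative is bounded in every $L^p$. Both contributions are thus $O(\Delta^{1-H})$ in every $L^p$. By the mean value theorem,
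\begin{equation}\label{eq:reduce}
\E\sup_{t\le T}\bigg|\Delta^{-1/2}V^n_f(Y,t)-\Delta^{1/2}\sum_{i=1}^{[t/\Delta]}f(\xi_i(i\Delta))\bigg|\lec\Delta^{1/2-H}\to0.
\end{equation}

\paragraph{The volatility.}
Write $v^n=m+w$, where $m=\diag(\int_0^\cdot\wt\rho\,\dd\wt W,0)$. By \eqref{eq:L1}, $\E|w_s-w_r|\lec\Delta^{\gamma\wedge(1-H)}$ for $|s-r|\le\Delta$. Fix $p_0$ with $1<p_0<2(\gamma\wedge(1-H))$. As $w$ is bounded, $\|w_s-w_r\|_{p_0}=o(\Delta^{1/2})$ uniformly for $|s-r|\le\Delta$. The process
\[
\ov v_s=m_s+\frac1\Delta\int_{s-\Delta}^sw_{r\vee0}\,\dd r
\]
is a bounded continuous semimartingale with $\dd\ov v_s=\dd m_s+\dot w_s\,\dd s$, where $\dot w_s=(w_s-w_{(s-\Delta)\vee0})/\Delta$. Uniformly in $s$,
\begin{equation}\label{eq:vbar}
\|v^n_s-\ov v_s\|_{p_0}+\Delta\|\dot w_s\|_{p_0}=o(\Delta^{1/2}).
\end{equation}
We label the entries of $2d\times2d$ matrices by $\al,\al'$. By the Kunita--Watanabe inequality, $\langle m^\al,m^{\al'}\rangle$ has a bounded density, and $\dd\langle\bW,m^\al\rangle_s=b^\al_s\,\dd s$ for a bounded $\R^{2d}$-valued process $b^\al$ that does not depend on $n$.

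\subsection{Overview of the proof}

Let $\beta$ be a two-sided standard Brownian motion in $\R^{2d}$. For a constant matrix $v\in\R^{2d\times2d}$, put
\[
\zeta_u(v)=\int_0^uk(r)v\,\dd\beta_r,\qquad P(u,x,v)=\E[f(x+\zeta_u(v))],\qquad \mu(v)=\E[f(\zeta_\infty(v))].
\]
Thus $P(u,x,v)$ is the forecast, at constant volatility $v$, of a summand that will be complete in $u$ steps and whose argument has so far reached $x$. By \eqref{eq:gram}, $\mu(v^n_s)$ is the integrand in \eqref{eq:clt1}. Writing $\pd_x^2P:\Sigma=\sum_{j,j'}\Sigma_{jj'}\pd_{x_j}\pd_{x_{j'}}P$, we have the heat equation
\begin{equation}\label{eq:heat}
\pd_uP=\tfrac12\pd_x^2P:k(u)vv^Tk(u)^T\quad(u\notin\Z),\qquad P(0,x,v)=f(x).
\end{equation}
The corrector is built from
\begin{equation}\label{eq:Psi}
\Psi(u,x,v)=P(u,x,v)-(u\wedge1)\mu(v).
\end{equation}
The factor $u\wedge1$ will make the centering appear directly as an integral. We write $\pd_\al$ for the derivative in the entry $v^\al$, and $\pd_x$ for the Jacobian matrix in $x$.

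\begin{Lemma}\label{lem:Psi}
There is $q$ such that the following holds uniformly in $u\ge0$ and in $v$ from a bounded set.
\begin{enumerate}
\item[(i)] The derivatives of $\Psi$ in $(x,v)$ of order at most four are continuous in $(u,x,v)$ and are $\lec(1+|x|)^q$ in norm.
\item[(ii)] Each $G\in\{\Psi,\pd_\al\Psi,\pd_\al\pd_{\al'}\Psi\}$ is even in $x$, and $|G(u,x,v)|\lec(|x|^2+\tau(u)^2)(1+|x|)^q$.
\end{enumerate}
\end{Lemma}

For such $G$, let $z_i(s)=(u_i(s),\xi_i(s),\ov v_s)$ and
\[
\Phi^n_s[G]=\sum_{i>s/\Delta}G(z_i(s)),\qquad U^n_s[G]=\sum_{i>s/\Delta}\pd_xG(z_i(s))\,k(u_i(s))\,v^n_s.
\]
The corrector is $\Phi^n[\Psi]$. By Lemma~\ref{lem:Psi} and \eqref{eq:xi}, the $i$th terms of these series have $L^p$-norms $\lec\tau(u_i(s))^2$ and $\lec|k(u_i(s))|$, respectively. So by \eqref{eq:kernel} both series converge absolutely in every $L^p$, and
\begin{equation}\label{eq:sizes}
\|\Phi^n_s[G]\|_p\lec1,\qquad \|U^n_s[G]\|_p\lec\kappa(s/\Delta),\qquad \E\int_0^T|U^n_s[G]|^2\,\dd s\lec1.
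\end{equation}

\begin{Lemma}\label{lem:ito}
At the grid points $t=j\Delta\le T$,
\begin{equation}\label{eq:dec}
\Delta^{\frac12}\sum_{i=1}^jf(\xi_i(i\Delta))-\Delta^{-\frac12}\int_0^t\mu(v^n_s)\,\dd s
=\int_0^tU^n_s[\Psi]\,\dd\bW_s+\sum_\al\int_0^tU^n_s[\pd_\al\Psi]\,b^\al_s\,\dd s+\mathcal R^n_t,
\end{equation}
where $\E\max_{j\le T/\Delta}|\mathcal R^n_{j\Delta}|\to0$.
\end{Lemma}

Both integrals on the right are governed by time averages of $U^n$. To compute these, we introduce the analogues of $\xi_i$ and $U^n$ for constant volatility and unit step size:
\[
\eta_i(y,v)=\int_{-\infty}^yk(i-r)v\,\dd\beta_r,\qquad U_G(y,v)=\sum_{i>y}\pd_xG(i-y,\eta_i(y,v),v)\,k(i-y)\,v.
\]

\begin{Lemma}\label{lem:lln}
Let $G\in\{\Psi,\pd_\al\Psi\}$ and let $Q$ be a polynomial of degree at most two. Put $\ov Q(v)=\int_0^1\E[Q(U_G(y,v))]\,\dd y$. Then, for each $t\le T$,
\[
\int_0^tQ(U^n_s[G])\,\dd s\to\int_0^t\ov Q(v^\infty_s)\,\dd s\qquad\text{in }L^1.
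\]
\end{Lemma}

\begin{Lemma}\label{lem:means}
For each $t\le T$ and $G\in\{\Psi,\pd_\al\Psi\}$, we have in $L^1$
\[
\int_0^tU^n_s[G]\,\dd s\to0,\qquad \int_0^tU^n_s[\Psi]U^n_s[\Psi]^T\,\dd s\to\calc_t.
\]
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
We use the following case of the stable limit theorem for continuous martingales (\citealp[Theorem~2-1]{Jacod97}; \citealp[Theorem~IX.7.3]{JS}).

\emph{Let $\mathcal M^n=\int_0^\cdot U^n_s\,\dd\bW_s$ be square-integrable martingales, and let $\calc$ be adapted and absolutely continuous. Suppose that $\int_0^tU^n_s\,\dd s\limp0$ and $\int_0^tU^n_s(U^n_s)^T\dd s\limp\calc_t$ for each $t$. Then $\mathcal M^n\limst\calz$, where $\calz$ is a continuous process on a very good extension that, given $\calf$, is centered Gaussian with independent increments and covariance $\calc$.}

The general theorem has a further condition on brackets with martingales orthogonal to $\bW$. For integrals against $\bW$ these brackets are zero. By Lemma~\ref{lem:means}, the first integral on the right of \eqref{eq:dec} therefore converges stably to $\calz$.

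For the second, let $U^n=U^n[\pd_\al\Psi]$. By Lemma~\ref{lem:means}, $\int_0^tU^n_sb_s\,\dd s\to0$ in $L^1$ whenever $b$ is a bounded step process on a deterministic partition. Such processes are dense in $L^2(\P\otimes\dd s)$, so by \eqref{eq:sizes} and the Cauchy--Schwarz inequality the same holds for $b=b^\al$. The convergence is uniform in $t\le T$, because the increment over $[t,t']$ is $\lec|t'-t|^{1/2}(\int_0^T|U^n_s|^2\,\dd s)^{1/2}$.

Passing from $[t/\Delta]\Delta$ to $t$ changes the centering in \eqref{eq:dec} by $O(\Delta^{1/2})$. It changes the martingale by $o_\P(1)$, uniformly in $t$, by tightness in $C([0,T])$. Together with \eqref{eq:reduce}, this proves \eqref{eq:clt1}.

Finally, $\pd_\la\mu_f(\pi+\la c)=\frac12\mu_{\pd^2f:c}(\pi+\la c)$ by the heat equation. Iterating, we see that each derivative of $\la\mapsto\mu_f(\pi(s)+\la c(s))$ is bounded on $[0,1]$, uniformly in $s$ and $\omega$. The centerings in \eqref{eq:clt1} and \eqref{eq:clt2} thus differ by $O(\Delta^{(N(H)+1)(1-2H)})=o(\Delta^{1/2})$.
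\end{proof}

\subsection{Details of the proof}

\begin{proof}[Proof of Lemma~\ref{lem:Psi}]
The variable $\zeta_u(v)$ is linear in $v$, with Gaussian coefficients of bounded variance that depend continuously on $u$. So (i) follows by differentiating under the expectation.

Since $f$ is even and $\zeta_u(v)$ is symmetric, $P$ is even in $x$, and so is each $G$. In particular $\pd_xP(u,0,v)=0$, and Taylor's formula reads
\[
P(u,x,v)=P(u,0,v)+S(u,x,v):xx^T,\qquad S(u,x,v)=\int_0^1(1-\la)\pd_x^2P(u,\la x,v)\,\dd\la.
\]
The variable $\zeta=\zeta_\infty(v)-\zeta_u(v)$ is independent of $\zeta_u(v)$, so $\mu(v)=\E[P(u,\zeta,v)]$. Hence
\[
\Psi(u,x,v)=S(u,x,v):xx^T-\E\big[S(u,\zeta,v):\zeta\zeta^T\big]+(1-u)_+\mu(v).
\]
Differentiate at most twice in $v$. The first term keeps the factor $xx^T$. The second keeps two factors that are entries of $\zeta$ or of some $\pd_\al\zeta$, and each of these is $\lec\tau(u)$ in every $L^p$. The third is bounded and vanishes for $u\ge1$. As $S$ and its first two derivatives grow polynomially, (ii) follows.
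\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ito}]
Abbreviate $k_i=k(u_i(s))$. It\^o's formula and \eqref{eq:heat} give, for $s<i\Delta$,
\begin{align*}
\dd\Psi(z_i)&=\Delta^{-1}\Big\{\bone_{\{u_i<1\}}\mu(\ov v)+\tfrac12\pd_x^2\Psi(z_i):k_i\big(v^n(v^n)^T-\ov v\,\ov v^T\big)k_i^T\Big\}\,\dd s\\
&\quad+\Delta^{-1/2}\pd_x\Psi(z_i)k_iv^n\,\dd\bW+\Delta^{-1/2}\sum_\al\pd_x\pd_\al\Psi(z_i)k_iv^nb^\al\,\dd s\\
&\quad+\sum_\al\pd_\al\Psi(z_i)\,\dd\ov v^\al+\frac12\sum_{\al,\al'}\pd_\al\pd_{\al'}\Psi(z_i)\,\dd\langle m^\al,m^{\al'}\rangle.
\end{align*}
Indeed, $\Psi$ is $C^{1,2}$ for $u\notin\Z$, so the formula holds between grid points. It extends across them because $\Psi(z_i)$ is continuous and $k\in L^2$.

Integrate over $[0,t\wedge i\Delta]$ and sum over all $i\ge1$. The termwise bounds behind \eqref{eq:sizes}, together with $\sum_i|k_i|^2\le\kappa(s/\Delta)^2$, allow us to take the sum inside the integrals by dominated convergence. As $\Psi(0,x,v)=f(x)$, the left side becomes $\sum_{i\le j}f(\xi_i(i\Delta))+\Phi^n_t[\Psi]-\Phi^n_0[\Psi]$. For $s$ off the grid, exactly one $i$ satisfies $0<u_i(s)<1$. Multiplying by $\Delta^{1/2}$, we obtain \eqref{eq:dec} with
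\begin{align*}
\mathcal R^n_t&=\Delta^{1/2}\big(\Phi^n_0[\Psi]-\Phi^n_t[\Psi]\big)\\
&\quad+\Delta^{1/2}\sum_\al\int_0^t\Phi^n_s[\pd_\al\Psi]\,\dd m^\al_s+\frac{\Delta^{1/2}}2\sum_{\al,\al'}\int_0^t\Phi^n_s[\pd_\al\pd_{\al'}\Psi]\,\dd\langle m^\al,m^{\al'}\rangle_s\\
&\quad+\Delta^{1/2}\sum_\al\int_0^t\Phi^n_s[\pd_\al\Psi]\,\dot w^\al_s\,\dd s\\
&\quad+\Delta^{-1/2}\int_0^t\Big\{\mu(\ov v_s)-\mu(v^n_s)+\frac12\sum_{i>s/\Delta}\pd_x^2\Psi(z_i):k_i\big(v^n_s(v^n_s)^T-\ov v_s\ov v_s^T\big)k_i^T\Big\}\,\dd s.
\end{align*}
We bound the maximum over the grid line by line. By \eqref{eq:sizes}, the maximum of the first line has fourth moment $\lec\Delta^2\cdot\Delta^{-1}$. That of the second has expectation $\lec\Delta^{1/2}$, by \eqref{eq:sizes} and Doob's inequality. For the last two lines, H\"older's inequality bounds the expected maximum by a constant times
\[
\int_0^T\Big(\Delta^{1/2}\|\dot w_s\|_{p_0}+\Delta^{-1/2}\kappa(s/\Delta)^2\|v^n_s-\ov v_s\|_{p_0}\Big)\,\dd s,
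\]
which tends to $0$ by \eqref{eq:kernel} and \eqref{eq:vbar}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lln}]
Both $U^n_{y\Delta}[G]$ and $U_G(y,v)$ have the form
\[
U=\sum_{i>y}\pd_xG(i-y,x_i,v')\,k(i-y)\,v'',
\]
where $v'$ and $v''$ are bounded and the $x_i$ are bounded in every $L^p$. Let $U$ and $\wt U$ be two such sums whose corresponding arguments differ by at most $\eps$ in $L^4$. Lemma~\ref{lem:Psi}(i) and the mean value theorem give $\|U\|_2+\|\wt U\|_2\lec\kappa(y)$ and $\|U-\wt U\|_2\lec\eps\kappa(y)$. Since $Q$ has degree at most two,
\begin{equation}\label{eq:lip}
\E|Q(U)|\lec\kappa(y)^2,\qquad \E|Q(U)-Q(\wt U)|\lec\eps\,\kappa(y)^2.
\end{equation}

First let $v$ be constant. The integrable variables $\int_j^{j+1}Q(U_G(y,v))\,\dd y$, $j\in\Z$, arise from one another by the unit shift of the increments of $\beta$, which is ergodic. By the ergodic theorem,
\[
\delta_J(v)=\E\bigg|\frac1J\int_0^JQ(U_G(y,v))\,\dd y-\ov Q(v)\bigg|\to0\qquad\text{as the integer }J\to\infty.
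\]
By \eqref{eq:lip}, $\ov Q$ and $\delta_J$ are Lipschitz on bounded sets, uniformly in $J$. Hence $\delta_J\to0$ uniformly on bounded sets.

Now take any integers $J=J_n\to\infty$ with $J\Delta\to0$. By boundedness, \eqref{eq:rho}, \eqref{eq:L1} and \eqref{eq:vbar},
\[
\eps_n=\sup_{|s-r|\le J\Delta}\big(\|v^n_s-v^\infty_r\|_4+\|\ov v_s-v^\infty_r\|_4+\|v^\infty_s-v^\infty_r\|_4\big)\to0.
\]
Consider a block $[t_0,t_0+J\Delta]\subset[0,T]$ with $t_0=i_0\Delta$. Realize $\beta$ as $\beta_y=\Delta^{-1/2}(\bW_{t_0+y\Delta}-\bW_{t_0})$ for $y\ge0$, and for $y<0$ as a Brownian motion independent of $\calf$ on an extension of the space. Then $\beta$ is independent of $v^\infty_{t_0}$. For $0\le y\le J$ and $i>y$,
\[
\xi_{i_0+i}(t_0+y\Delta)-\eta_i(y,v^\infty_{t_0})=\xi_{i_0+i}(t_0)-\eta_i(0,v^\infty_{t_0})+\int_0^yk(i-r)(v^n_{t_0+r\Delta}-v^\infty_{t_0})\,\dd\beta_r.
\]
By the BDG inequality, the $L^4$-norm of the right side is $\lec\tau(i)+\eps_n\le\tau(y)+\eps_n$. We use \eqref{eq:lip} to compare $U^n_{t_0+y\Delta}[G]$ with $U_G(y,v^\infty_{t_0})$ and find
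\[
\E\bigg|\frac1{J\Delta}\int_{t_0}^{t_0+J\Delta}\big\{Q(U^n_s[G])-\ov Q(v^\infty_s)\big\}\,\dd s\bigg|
\lec\frac1J\sum_{j=0}^{J-1}\tau(j)+\eps_n+\E[\delta_J(v^\infty_{t_0})].
\]
This tends to $0$ uniformly in $t_0$. It remains to sum over consecutive blocks in $[0,t]$. The incomplete last block contributes $O(J\Delta)$ by \eqref{eq:lip}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:means}]
As $\pd_xG$ is odd in $x$, replacing $\beta$ by $-\beta$ changes the sign of $U_G(y,v)$. Hence $\E[U_G(y,v)]=0$, and the first limit follows from Lemma~\ref{lem:lln} with linear $Q$.

For the second, fix $v$. Let $\la_i(y)$ be the $i$th term of $U_\Psi(y,v)$, with $\la_i(y)=0$ for $y\ge i$. Since $\pd_x\Psi=\pd_xP$, It\^o's formula and \eqref{eq:heat} give
\[
\dd P(i-y,\eta_i(y,v),v)=\la_i(y)\,\dd\beta_y.
\]
This martingale equals $f(\eta_i(i,v))$ at $y=i$. By Lemma~\ref{lem:Psi}(ii), it tends to $\mu(v)$ in $L^2$ as $y\to-\infty$. So $f(\eta_i(i,v))=\mu(v)+\int_\R\la_i\,\dd\beta$. It\^o's isometry and shift invariance now yield
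\begin{align*}
\sum_{r\in\Z}\cov\big(f(\eta_r(r,v)),f(\eta_0(0,v))\big)&=\sum_{r\in\Z}\int_\R\E[\la_r(y)\la_0(y)^T]\,\dd y\\
&=\sum_{r,j\in\Z}\int_0^1\E[\la_{r+j}(y)\la_j(y)^T]\,\dd y\\
&=\int_0^1\E[U_\Psi(y,v)U_\Psi(y,v)^T]\,\dd y.
\end{align*}
All sums converge absolutely, being dominated by a multiple of $\int_0^1\kappa^2$. At $v=v^\infty_s$, the left side is the integrand in \eqref{eq:cov}, by \eqref{eq:gram}. Apply Lemma~\ref{lem:lln} to the entries of $Q(U)=UU^T$.
\end{proof}

\section{Proofs of Corollary~\ref{cor:lags} and Theorem~\ref{thm:main}}\label{app:gmm}

\begin{proof}[Proof of Corollary~\ref{cor:lags}]
Apply \eqref{eq:clt1} with $L=R+1$ and $f(x)=(x_1x_{1+r})_{r=0}^R$. Then $\mu_f(\pi(s)+\la c(s))=\rho_s^2\Ga^H+\la\si_s^2e_1$, and the formula for Gaussian fourth moments gives $\calc^H$. Each entry of $\Delta^{1-2H}\wh V^n_t-V^n_f(Y,t)$ is at most $R\Delta\max_{i\le T/\Delta}|\Delta^{-H}\Delta^n_iY|^2$ in absolute value. This is $o_\P(\Delta^{1/2})$, because after localization the normalized increments have bounded eighth moments.
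\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identities between random variables below hold with probability tending to one.

\emph{Step 1: An equation that does not depend on $n$.}
For $\vt=(h,p,q)$, let $\psi(\vt)=p\Ga^h+qe_1$. Its Jacobian matrix at $\vt_0=(H,1,0)$ is $A=(\pd_H\Ga^H,\Ga^H,e_1)$. To see that $A$ has rank three, note that
\[
2\Ga^H_1=2^{2H}-2,\qquad 2\Ga^H_2+4\Ga^H_1=3^{2H}-3.
\]
The logarithmic derivative of $j^{2H}-j$ in $H$ is $-2x/(e^{(1-2H)x}-1)$ with $x=\log j$. This is strictly monotone in $x>0$, so it differs for $j=2$ and $j=3$. The Wronskian of $\Ga^H_1$ and $\Ga^H_2$ is therefore nonzero, and the first three rows of $A$ are linearly independent.

Consider the equation
\begin{equation}\label{eq:ee}
D\psi(\vt)^T\mathcal V\,(y-\psi(\vt))=0.
\end{equation}
It holds at $(\vt,y,\mathcal V)=(\vt_0,\Ga^H,\calw)$, where the derivative of the left side in $\vt$ is the invertible matrix $-A^T\calw A$. By the implicit function theorem, there is a neighborhood $O$ of $\vt_0$ in which \eqref{eq:ee} has exactly one solution $\varphi(y,\mathcal V)$ for all $(y,\mathcal V)$ near $(\Ga^H,\calw)$. The map $\varphi$ is smooth, and
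\begin{equation}\label{eq:phi}
\pd_y\varphi(\Ga^H,\calw)=(A^T\calw A)^{-1}A^T\calw,\qquad \varphi(\psi(\vt),\mathcal V)=\vt\quad\text{near }(\vt_0,\calw).
\end{equation}

\emph{Step 2: Change of parameters.}
Put $y_n=\wh V^n_t/\wh V^n_{0,t}$ and $\Pi_n=\Delta^{1-2H}\wh V^n_{0,t}$. By Corollary~\ref{cor:lags}, $y_n\limp\Ga^H$ and $\Pi_n\limp\Pi_t>0$. For now let $H\in(0,\frac12)$ be arbitrary, and allow $C$ to be any real number. Define the diffeomorphism
\[
\Lambda_n(h,\Pi,C)=\bigg(h,\frac{\Delta^{2h-1}\Pi}{\wh V^n_{0,t}},\frac C{\wh V^n_{0,t}}\bigg)=\bigg(h,\frac{\Delta^{2(h-H)}\Pi}{\Pi_n},\frac{\Delta^{1-2H}C}{\Pi_n}\bigg).
\]
The GMM criterion at $\theta$ equals $(\wh V^n_{0,t})^2|\wh\calw_n^{1/2}(y_n-\psi(\Lambda_n(\theta)))|^2$. So $F_n(\theta)=0$ if and only if $\Lambda_n(\theta)$ solves \eqref{eq:ee} with $(y,\mathcal V)=(y_n,\wh\calw_n)$. Set
\[
\wh\vt_n=(\wh h_n,\wh p_n,\wh q_n)=\varphi(y_n,\wh\calw_n),\qquad \wh\theta^n_t=(\wh H^n,\wh\Pi^n_t,\wh C^n_t)=\Lambda_n^{-1}(\wh\vt_n).
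\]
This zero can be selected from the data alone. Indeed, $h_n=\frac12+\frac12\log_2(1+\wh V^n_{1,t}/\wh V^n_{0,t})\limp H$, so $\wh\vt_n$ is the solution of \eqref{eq:ee} closest to $(h_n,1,0)$.

\emph{Step 3: The limit laws.}
The true parameter is mapped to $\vt_n=(H,p_n,q_n)$ with $p_n=\Pi_t/\Pi_n$ and $q_n=\Delta^{1-2H}C_t/\Pi_n$, so $\vt_n\limp\vt_0$. Corollary~\ref{cor:lags} says that $\Delta^{-1/2}(y_n-\psi(\vt_n))\lims\calz_t/\Pi_t$. By \eqref{eq:phi} and the mean value theorem,
\begin{equation}\label{eq:delta}
\frac{\wh\vt_n-\vt_n}{\Delta^{1/2}}=\frac{\varphi(y_n,\wh\calw_n)-\varphi(\psi(\vt_n),\wh\calw_n)}{\Delta^{1/2}}\lims\frac1{\Pi_t}(A^T\calw A)^{-1}A^T\calw\calz_t.
\end{equation}
In the original parameters, $\wh H^n=\wh h_n$ and
\[
\wh\Pi^n_t=\big(\Pi_t+\Pi_n(\wh p_n-p_n)\big)e^{2|\log\Delta|(\wh h_n-H)},\qquad \wh C^n_t=C_t+\Delta^{2H-1}\Pi_n(\wh q_n-q_n).
\]
Expanding the exponential, we get
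\begin{align*}
D_n(t)^{-1}(\wh\theta^n_t-\theta_t)&=\diag(1,\Pi_n,\Pi_n)\,\Delta^{-1/2}(\wh\vt_n-\vt_n)+O_\P(\Delta^{1/2}|\log\Delta|^2)\\
&\lims\diag(\Pi_t^{-1},1,1)(A^T\calw A)^{-1}A^T\calw\calz_t.
\end{align*}
This is \eqref{eq:gmm1}, since $E(t)=\diag(\Pi_t,1,1)A^T\calw^{1/2}$. We have proved Remark~\ref{rem:small}(b). In case (i), $D_n(t)\to0$ and $\theta_t$ is an interior point of $\Theta$, so $\wh\theta^n_t\in\Theta$. This proves (i).

For (ii), repeat the argument without the coordinate $q$ and the last column of $A$, and call the resulting solution map $\varphi'$. The only change is that $y_n-\psi(\vt_n)$ is replaced by $y_n-p_n\Ga^H$. The difference is $q_ne_1$, and $q_n=o_\P(\Delta^{1/2})$ for $H<\frac14$.

\emph{Step 4: Part (iii).}
If $|h-H|\le(\log\Delta)^{-2}$, then $\Delta^{2(h-H)}\to1$ uniformly. A competing zero $\wt\theta^n$ therefore satisfies $\Lambda_n(\wt\theta^n)\limp\vt_0$, and uniqueness in $O$ gives $\wt\theta^n=\wh\theta^n_t$. The same argument applies to $F'_n$.

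For the last assertion, let $(\wt h_n,\wt p_n,\wt q_n)=\Lambda_n(\wt H^n,\wt\Pi^n,\wt C^n)$. By \eqref{eq:local}, $(\wt h_n,\wt p_n)\limp(H,1)$. The third equation of \eqref{eq:ee} reads
\[
\wt q_n\,e_1^T\wh\calw_ne_1=e_1^T\wh\calw_n(y_n-\wt p_n\Ga^{\wt h_n}).
\]
Hence $\wt q_n\limp0$, and $\wt q_n=\wh q_n$ by uniqueness in $O$. By \eqref{eq:delta} and $q_n=o_\P(\Delta^{1/2})$, the variables $\Delta^{-1/2}\wt q_n$ have a symmetric limit law. They are also nonnegative, so the limit is $0$. Thus $\wt q_n=o_\P(\Delta^{1/2})$ or, equivalently, $\wt C^n=o_\P(\Delta^{2H-1/2})$.

From here on we use only the hypotheses of Remark~\ref{rem:small}(a). Since $\Lambda_n$ acts separately on $(h,\Pi)$ and on $C$, the first two equations of \eqref{eq:ee} hold. They say that
\[
(\wt h_n,\wt p_n)=\varphi'(y_n-\wt q_ne_1,\wh\calw_n)=\varphi'(y_n,\wh\calw_n)+o_\P(\Delta^{1/2}).
\]
Undoing the change of parameters as in Step~3 gives \eqref{eq:gmm2} for $(\wt H^n,\wt\Pi^n)$.
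\end{proof}

\end{document}
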